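\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the stability conditions of redundancy-$d$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a redundancy-$d$ system, each job places copies in $d$ out of $K$ servers and leaves when the first copy is finished. Anton, Ayesta, Jonckheere and Verloop found the stability conditions for exponential service requirements, with i.i.d.\ or identical copies, under First-Come-First-Serve (FCFS), Processor Sharing (PS) and Random Order of Service (ROS). Their proofs go through fluid limits and four auxiliary systems. We prove all these conditions directly. (i) One quadratic Lyapunov function settles PS with i.i.d.\ copies and ROS with both kinds of copies. (ii) For FCFS, a monotone recursion and a variance bound show that the critical arrival rate is the throughput of the saturated system. (iii) For PS with identical copies, stability follows from a workload bound, and instability from the law of large numbers for Poisson processes. The last argument also applies to general service requirements.
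\end{abstract}

\section{Introduction}
\label{sec:intro}

Measurements in large computer systems indicate that latency can be cut by sending a request to several servers and keeping the first answer \cite{Dean13,Vulimiri13}. The price is the capacity spent on copies that end up being cancelled. A basic question is therefore how much load such a system can sustain.

For the redundancy-$d$ model with exponential service requirements, the answer was given by Anton et al.\ \cite{AAJV}. It depends both on the service policy and on whether the copies of a job are independent or identical. The conditions are simple to state, but their derivation is long. It uses fluid limits, described in part by differential inclusions, two bounding systems for FCFS and two for PS, a coupling for each of these, and a passage from diverging fluid limits to transience. In this paper we derive the same conditions without these tools.

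\subsection{Main contributions}

Jobs arrive at rate $\lambda$, a copy has mean size $1/\mu$, and the load is $\rho:=\lambda/(\mu K)$. We say that a system has \emph{critical load} $\rho^*$ if it is stable for $\rho<\rho^*$ and unstable for $\rho>\rho^*$. The constant $\bar\ell$ is the long-run average number of distinct jobs in service under FCFS with identical copies, when the backlog is infinite.

\begin{theorem}[\cite{AAJV}; \cite{Gardner16,Bonald17} for FCFS with i.i.d.\ copies]
\label{thm:main}
For all $1\le d\le K$, the critical loads of the redundancy-$d$ model are those in Table~\ref{tab:main}.
\end{theorem}

\begin{table}[h]
\caption{Critical loads, and where they are established in this paper}
\label{tab:main}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{FCFS} & \textbf{PS} & \textbf{ROS}\\
\hline
\textbf{i.i.d.\ copies} & $1$ (Prop.~\ref{prop:FCFS}) & $1$ (Prop.~\ref{prop:iid}) & $1$ (Prop.~\ref{prop:iid})\\
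\hline
\textbf{identical copies} & $\bar\ell/K$ (Prop.~\ref{prop:FCFS}) & $1/d$ (Prop.~\ref{prop:PS}) & $1$ (Prop.~\ref{prop:ROS})\\
\hline
\end{tabular}
\end{center}
\end{table}

Like the propositions of \cite{AAJV}, the theorem asserts nothing at $\rho=\rho^*$. Our contribution is the proof, which covers the six entries and rests on three observations.

For \emph{ROS}, and for \emph{PS with i.i.d.\ copies}, a job that sits in long queues is picked slowly, but picking it lowers the sum of the squared queue lengths by a large amount. By the Cauchy--Schwarz inequality, the second effect always makes up for the first. Foster's criterion then applies to the stochastic process itself.

For \emph{FCFS}, the times at which the servers become free obey a monotone recursion. Deleting one job changes these times by at most the size of that job, so they concentrate around their means, which are equal by symmetry. This yields a law of large numbers for the saturated system, from which both stability and instability follow. The existence of $\bar\ell$ is proved along the way.

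For \emph{PS with identical copies}, if all queues grow at least linearly, then the service attained by a job grows at most logarithmically. When $\rho>1/d$, this keeps enough jobs in the system to sustain the linear growth. Stability for $\rho<1/d$ follows from the same criterion that we use for FCFS.

Apart from textbook facts, we only use the Efron--Stein inequality. No lemma of \cite{AAJV} is used.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:iid} treats PS and ROS with i.i.d.\ copies. Identical copies are the subject of Sections~\ref{sec:FCFS} (FCFS), \ref{sec:PS} (PS) and \ref{sec:ROS} (ROS), and Section~\ref{sec:conclusion} concludes. Proofs that are not given in the text are in the Appendix.

\section{Related work}
\label{sec:related}

Gardner et al.\ \cite{Gardner16} and Bonald and Comte \cite{Bonald17} obtain the stability condition of FCFS with i.i.d.\ copies from a product-form distribution. The other five entries of Table~\ref{tab:main} are due to Anton et al.\ \cite{AAJV}; see \cite{Survey} for a survey. We take from \cite{AAJV} the saturated system, and the ideas that the shortest queue governs instability under PS and that ignoring cancellations gives its stability.

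For FCFS, Mendelson \cite{Mendelson} uses the workload recursion and a quadratic function of the workloads to get an explicit sufficient condition, which is not tight in general. Closest to our Section~\ref{sec:FCFS} is Stolyar \cite{Stolyar}, who treats a more general FCFS model by monotonicity and fluid limits. He characterizes the critical arrival rate and proves that the differences between workloads are tight. We need only a much weaker bound on these differences. Our comparison with the saturated system, block by block, is the idea behind the saturation rule of Baccelli and Foss \cite{BF95}. That rule is mentioned in \cite{AAJV} but not applied there; it has recently been used for multiserver jobs in \cite{BOAM}. We prove the part that we need. Bounding the variance of a subadditive quantity by changing one input at a time is familiar from first-passage percolation \cite{Kesten}.

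For PS, Raaijmakers et al.\ \cite{RBB} allow general, dependent copies and find the stability condition of the fluid models of two bounding systems. Anton et al.\ \cite{Hetero} use fluid limits to treat heterogeneous servers with identical, light-tailed copies. The growth rate in our Section~\ref{sec:PS} is that of a single overloaded PS queue, found by Jean-Marie and Robert \cite{JMR}. The logarithmic attained service that we exploit is a feature of that queue as well.

\section{Description of the model}
\label{sec:model}

There are $K$ servers of unit speed. Jobs $j=1,2,\ldots$ arrive at the points $u_1<u_2<\cdots$ of a Poisson process with rate $\lambda$. Job $j$ has a type $c_j$, a uniformly chosen set of $d$ servers, and sends to each $s\in c_j$ a copy whose size $b_{js}$ is exponential with mean $1/\mu$. The marks of different jobs are independent of each other and of the arrival times. With \emph{i.i.d.\ copies} the $d$ sizes of a job are independent, and with \emph{identical copies} they have a common value $b_j$. When a copy is finished, the job departs with all its copies. We write $N(t)$ for the number of jobs and $M_s(t)$ for the number of copies in server $s$; both are right-continuous.

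Under FCFS a server works on its oldest copy. Under PS each copy in server $s$ is served at speed $1/M_s(t)$. Under ROS a server that becomes free draws one of its copies uniformly, independently of the other servers, and works on it until that job departs. No server idles while it holds a copy.

An initial state consists of finitely many jobs, with their types, order, attained services and copies in service. Their sizes are conditioned on no copy being finished yet. We call the system \emph{stable} if, from every initial state, it empties in finite mean time. Since the empty state is a regeneration point, the process is then positive recurrent. We call it \emph{unstable} if $N(t)\to\infty$ almost surely from every initial state, so that the process is transient.

A job departs at a rate of at most $\mu$ times the total capacity that it receives. The departures are thus dominated by a Poisson process with rate $K\mu$, and $\liminf_t N(t)/t\ge\lambda-K\mu$. Hence
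\begin{equation}
\label{eq:overload}
\text{all six systems are unstable when }\rho>1.
\end{equation}

The following form of Foster's criterion will be used for both FCFS and PS.

\begin{lemma}
\label{lem:block}
Let $U(t)\ge0$ be determined by the initial jobs and the jobs that arrive up to time $t$, including their sizes. Assume that $\E U(0)<\infty$ and that the system is empty whenever $U(t)=0$. Suppose that, for some $h>0$ and all $t\ge 0$,
\begin{equation}
\label{eq:block}
U(t+h)\le (U(t)-h)^+ +Z,
\end{equation}
where $Z\ge 0$ is a fixed function of the marks of the jobs arriving in $(t,t+h]$, which vanishes if there are none. If $\E Z<h$, then the system empties in finite mean time.
\end{lemma}

\section{Independent identically distributed copies}
\label{sec:iid}

This section deals with PS and ROS; FCFS with i.i.d.\ copies is included in Section~\ref{sec:FCFS}.

The idea is easiest to see under PS. A type-$c$ job departs at rate $\mu\sum_{s\in c}1/M_s$, and its departure lowers $\frac12\sum_s M_s^2$ by about $\sum_{s\in c}M_s$. The product of these two quantities is at least $\mu d^2$. Departures therefore contribute about $-\mu d^2N$ or less to the drift, whereas arrivals contribute about $\frac{\lambda d}{K}\sum_sM_s=\rho\mu d^2N$. Under ROS we run the same calculation, but stop counting a job as soon as it enters service.

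Under PS, the numbers of jobs of each type form a Markov chain. Under ROS, call a job \emph{waiting} if none of its copies is in service. The state consists of the number of waiting jobs of each type and, for each of the at most $K$ other jobs, its type and the servers working on it. A job in service at $k$ servers departs at rate $k\mu$. All that we shall use about ROS is the following property.
\begin{itemize}
\item[(R)] The state is a Markov chain with bounded rates, in which every job in service departs at rate at least $\mu$.
\end{itemize}
Define the \emph{pool} as the set of all jobs under PS, and as the set of waiting jobs under ROS. Let $Q$ be the number of jobs in the pool and $Q_s$ the number of those with a copy in server $s$, so that $\sum_sQ_s=dQ$.

\begin{lemma}
\label{lem:rate}
Consider PS with i.i.d.\ copies, or ROS with property (R). In every state, a job $j$ in the pool leaves the pool at a rate $r_j$ that satisfies
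\[
r_j\sum_{s\in c_j}(Q_s+2K)\ge\mu d^2 .
\]
\end{lemma}

\begin{lemma}
\label{lem:drift}
In the setting of Lemma~\ref{lem:rate}, let $\mathcal L$ be the generator of the chain and $V:=\frac12\sum_s(Q_s+3K)^2$. Then
\[
\mathcal LV\le-\mu d^2(1-\rho)\,Q+4\lambda dK .
\]
In particular, the system is stable if $\rho<1$.
\end{lemma}

Combining Lemma~\ref{lem:drift} with \eqref{eq:overload} gives the first two entries of the table.

\begin{proposition}
\label{prop:iid}
With i.i.d.\ copies, both PS and ROS have critical load $1$.
\end{proposition}

\section{FCFS service policy and identical copies}
\label{sec:FCFS}

\subsection{Characterization of stability condition}

The critical load is expressed through the following system of \cite{AAJV}.

\begin{definition}
In the \textbf{saturated system}, the jobs $1,2,\ldots$ are all present at time $0$, in this order and with no attained service, and the servers apply FCFS.
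\end{definition}

Let $D(t)$ be the number of departures from the saturated system up to time $t$, and $\ell(t)$ the number of distinct jobs in service at time $t$. For identical copies we set
\[
\bar\ell:=\lim_{t\to\infty}\frac1t\int_0^t\ell(u)\,\mathrm du .
\]
Lemma~\ref{lem:throughput} shows that this limit exists almost surely and is a constant.

\begin{proposition}
\label{prop:FCFS}
The critical load of FCFS is $\bar\ell/K$ with identical copies, and $1$ with i.i.d.\ copies.
\end{proposition}

\subsection{Proof of stability condition}

The argument is the same for both kinds of copies. Under FCFS a job is not affected by later jobs, so the jobs can be added one at a time. Let $F_s$ be the time by which server $s$ is rid of all jobs that precede job $j$, with $F_s=0$ if it has had none. The copy of job $j$ in server $l$ can start at time $F_l\vee u_j$, where $\vee$ denotes the maximum. The job therefore departs at time
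\begin{equation}
\label{eq:dep}
\min_{l\in c_j}\big((F_l\vee u_j)+b_{jl}\big).
\end{equation}
The updated vector $F'$ is obtained by raising the coordinates $F_s$, $s\in c_j$, to this time if they are below it. Define $\Phi_j:\mathbb R^K\to\mathbb R^K$ by
\[
\Phi_j(F)_s:=\begin{cases}F_s\vee\min_{l\in c_j}(F_l+b_{jl}), & s\in c_j,\\ F_s, & s\notin c_j.\end{cases}
\]
With $\vec 1=(1,\ldots,1)$, and with inequalities and maxima taken coordinatewise, we have
\begin{equation}
\label{eq:sandwich}
\Phi_j(F)\le F'\le\Phi_j(F\vee u_j\vec 1).
\end{equation}
Put $\beta_j:=\max_{s\in c_j}b_{js}$. It is immediate from the definition that, for all $x\in\mathbb R$,
\begin{equation}
\label{eq:props}
\Phi_j\text{ is non-decreasing},\qquad \Phi_j(F+x\vec 1)=\Phi_j(F)+x\vec 1,\qquad F\le\Phi_j(F)\le F+\beta_j\vec 1 .
\end{equation}
In the saturated system all arrival times are $0$, so the vector after $n$ jobs is $F^n:=\Phi_n\circ\cdots\circ\Phi_1(0)$. The first $n$ jobs have all left at time $T_n:=\max_sF^n_s$, and no later job starts before time $\min_sF^n_s$. These two times grow at the same rate.

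\begin{lemma}
\label{lem:lln}
There is a constant $\gamma\in(0,\infty)$ such that $\E T_n/n\to\gamma$, and $F^n_s/n\to\gamma$ almost surely for every server $s$.
\end{lemma}

\begin{lemma}
\label{lem:throughput}
Almost surely, $D(t)/t\to1/\gamma$. With identical copies, $\bar\ell$ exists and $1/\gamma=\bar\ell\mu$. With i.i.d.\ copies, $1/\gamma=K\mu$.
\end{lemma}

It remains to show that the critical arrival rate is $1/\gamma$.

\subsubsection{Necessary stability condition}

By the left inequality in \eqref{eq:sandwich}, no job leaves earlier than it does in the saturated system.

\begin{proposition}
\label{prop:FCFSn}
If $\lambda\gamma>1$, then FCFS is unstable.
\end{proposition}

\subsubsection{Sufficient stability condition}

By the right inequality in \eqref{eq:sandwich}, the jobs of a long time interval are cleared no later than if they were released together, once the interval is over and all earlier jobs have left. This is the situation of Lemma~\ref{lem:block}.

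\begin{proposition}
\label{prop:FCFSs}
If $\lambda\gamma<1$, then FCFS is stable.
\end{proposition}

Proposition~\ref{prop:FCFS} follows from Lemma~\ref{lem:throughput} and Propositions~\ref{prop:FCFSn} and~\ref{prop:FCFSs}.

\section{PS service policy and identical copies}
\label{sec:PS}

\begin{proposition}
\label{prop:PS}
With identical copies, PS has critical load $1/d$.
\end{proposition}

Let $a:=\lambda d/K=d\rho\mu$ be the arrival rate of copies at a server. The proposition says that the system is stable if $a<\mu$ and unstable if $a>\mu$.

\subsection{Intuition behind stability condition and its proof}

Suppose that every server holds at least $\varepsilon t$ copies at time $t$. A copy that arrives at time $u$ has then attained at most $\varepsilon^{-1}\log(t/u)$ units of service by time $t$, in whichever server it is. So a job of size $b$ stays at least until time $ue^{\varepsilon b}$, and having several copies does not help it. Counting the jobs that must still be present gives about $a\varepsilon t/(\mu+\varepsilon)$ copies per server. If $\varepsilon<a-\mu$, this exceeds $\varepsilon t$, and the supposition sustains itself.

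\subsection{Proof of stability condition}

Proposition~\ref{prop:PS} is the conjunction of the next two results.

\subsubsection{Necessary stability condition}

We make the above argument exact by looking at the first time at which the linear bound fails.

\begin{proposition}
\label{prop:PSn}
If $\rho>1/d$, then from every initial state and for every server $s$,
\[
\liminf_{t\to\infty}M_s(t)/t\ge a-\mu>0\quad\text{almost surely.}
\]
\end{proposition}

\begin{remark}[Non-exponential sizes]
\label{rem:general}
Let the $d$ sizes of a job have an arbitrary joint distribution, and let $b$ be their minimum. The same proof, with the changes given in Appendix~D, shows that PS is unstable if $a\,\E b>1$. This condition was derived for the fluid model in \cite{RBB}, and its validity for the stochastic system is Conjecture~1 in the arXiv version of that paper.
\end{remark}

\subsubsection{Sufficient stability condition}

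Cancellations only remove work from a server, so Lemma~\ref{lem:block} can be applied to the largest workload.

\begin{proposition}
\label{prop:PSs}
If $\rho<1/d$, then PS with identical copies is stable.
\end{proposition}

\section{ROS service policy and identical copies}
\label{sec:ROS}

This case requires no new estimate. Under ROS, service is not interrupted and all servers have the same speed, so the first copy of a job to start is also the first to finish. Job $j$ thus departs exactly $b_j$ time units after it first enters service. By the memoryless property, the state described in Section~\ref{sec:iid} is again a Markov chain, in which each job in service departs at rate $\mu$. Property (R) holds, and Lemma~\ref{lem:drift} together with \eqref{eq:overload} gives the last entry of the table.

\begin{proposition}
\label{prop:ROS}
With identical copies, ROS has critical load $1$.
\end{proposition}

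Propositions~\ref{prop:iid}, \ref{prop:FCFS}, \ref{prop:PS} and \ref{prop:ROS} prove Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusion}

The stability conditions of the redundancy-$d$ model can be proved without scaling limits, and with no comparison system other than the one that defines $\bar\ell$. The proof also shows why the policies differ. Under ROS, the correlation between copies is irrelevant, because it is enough that every busy server makes a new draw at rate at least $\mu$. Under FCFS, it enters only through the constant $\gamma$. Under PS with identical copies, once all queues are long, no copy of a job is served fast enough for cancellation to help.

Our treatment of ROS relies on exponential sizes through property (R). It would be interesting to know whether the same Lyapunov function can be adapted to general sizes.

\appendix
\section*{Appendix}

\subsection*{A: Proof of Section~\ref{sec:model}}

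\subsubsection*{Proof of Lemma~\ref{lem:block}}

Put $U_k:=U(kh)$, $\delta:=h-\E Z>0$ and $\sigma:=\inf\{k\ge0:U_k=0\}$. Let $\mathcal F_k$ be generated by the initial jobs and the input up to time $kh$. The input in $(kh,(k+1)h]$ is independent of $\mathcal F_k$, so \eqref{eq:block} gives
\[
\E[U_{k+1}\mid\mathcal F_k]\le U_k-\delta+h\one_{\{U_k\le h\}} .
\]
Multiply by $\one_{\{\sigma>k\}}$, take expectations and sum over $k$. The terms in $U$ telescope, and we get
\[
\delta\,\E\sigma\le\E U_0+h\sum_{k\ge0}\Prob(\sigma>k,\,U_k\le h).
\]
If $\sigma>k$, $U_k\le h$ and no job arrives in $(kh,(k+1)h]$, then $\sigma=k+1$ by \eqref{eq:block}. The $k$-th term of the sum is therefore at most $e^{\lambda h}\Prob(\sigma=k+1)$. Hence $\delta\,\E\sigma\le\E U_0+he^{\lambda h}<\infty$, and the system is empty at time $\sigma h$. \qed

\subsection*{B: Proofs of Section~\ref{sec:iid}}

\subsubsection*{Proof of Lemma~\ref{lem:rate}}

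Put $x_s:=1/(Q_s+K)$ and $X:=\sum_{s\in c_j}x_s$. We first show that $r_j\ge\mu X/(1+X)$. Under PS this is clear, since $r_j=\mu\sum_{s\in c_j}1/Q_s\ge\mu X$.

Under ROS, all servers in $c_j$ are busy, because they hold a copy of the waiting job $j$. Split $c_j$ into groups $G$ according to the job being served. By (R), the job served by $G$ departs at rate at least $\mu$. Each $s\in G$ then draws, independently, one of at most $Q_s+K$ copies, among which is that of job $j$. Hence
\[
\frac{r_j}{\mu}\ge\sum_G\Big(1-\prod_{s\in G}(1-x_s)\Big)\ge1-\prod_{s\in c_j}(1-x_s)\ge1-\frac1{1+X}.
\]
The second inequality is the union bound, and the third follows from $1-x\le1/(1+x)$ and $\prod_{s\in c_j}(1+x_s)\ge1+X$.

By the Cauchy--Schwarz inequality, $d^2/X\le\sum_{s\in c_j}(Q_s+K)$. Since $d\le K$, we conclude that
\[
\frac{\mu d^2}{r_j}\le d^2+\frac{d^2}{X}\le\sum_{s\in c_j}(Q_s+2K). \tag*{\qed}
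\]

\subsubsection*{Proof of Lemma~\ref{lem:drift}}

A departure adds no job to the pool, and removes from it a set $J$ of at most $d$ jobs. Indeed, under PS it removes the departing job, and under ROS it removes the waiting jobs drawn by the at most $d$ freed servers. Let $k_s\le d\le K$ be the number of jobs in $J$ with a copy in server $s$. Then $V$ decreases by
\[
\sum_sk_s\Big(Q_s+3K-\frac{k_s}2\Big)\ge\sum_sk_s(Q_s+2K)=\sum_{j\in J}\sum_{s\in c_j}(Q_s+2K).
\]
For a given job $j$ in the pool, the transitions with $j\in J$ have total rate $r_j$. By Lemma~\ref{lem:rate}, departures therefore contribute at most $-\mu d^2Q$ to $\mathcal LV$.

An arrival of type $c$ either joins the pool or leaves it unchanged, and so raises $V$ by at most $\sum_{s\in c}(Q_s+4K)$. A given server belongs to $c$ with probability $d/K$. Arrivals thus contribute at most
\[
\frac{\lambda d}K\sum_s(Q_s+4K)=\rho\mu d^2Q+4\lambda dK,
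\]
which proves the drift inequality.

If $\rho<1$, it follows that $\mathcal LV\le-1+C\one_{\{Q\le q\}}$ for some constants $C$ and $q$. We finish with Foster's argument (see \cite[Chapter~8]{Robert03}). By Dynkin's formula, the mean time to empty is at most the initial value of $V$, plus $C$ times the mean time spent in $\{Q\le q\}$ before emptying. The latter is finite, because this set of states is finite and the empty state can be reached from each of them. \qed

\subsection*{C: Proofs of Section~\ref{sec:FCFS}}

We use the Efron--Stein inequality in the following form \cite[Theorem~3.1]{BLM}. Let $Y$ be a square-integrable function of independent variables $\xi_1,\ldots,\xi_n$, and for each $j$ let $Y_j$ be a square-integrable function of the variables other than $\xi_j$. Then $\operatorname{Var}Y\le\sum_j\E(Y-Y_j)^2$.

\subsubsection*{Proof of Lemma~\ref{lem:lln}}

Since $F^n\le T_n\vec 1$, \eqref{eq:props} gives $F^{n+m}\le T_n\vec 1+\Phi_{n+m}\circ\cdots\circ\Phi_{n+1}(0)$. Hence $\E T_{n+m}\le\E T_n+\E T_m$, and by subadditivity $\E T_n/n$ converges to some $\gamma<\infty$. Each job has one copy served in full, so $KT_n\ge\sum_{j\le n}\min_sb_{js}$, and $\gamma>0$.

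Let $F^{n,j}$ be defined as $F^n$, but with the map $\Phi_j$ left out. It does not depend on the marks of job $j$, and $F^{n,j}\le F^n\le F^{n,j}+\beta_j\vec 1$ by \eqref{eq:props}. The Efron--Stein inequality gives
\begin{equation}
\label{eq:var}
\operatorname{Var}F^n_s\le n\,\E\beta_1^2<\infty .
\end{equation}
By symmetry, $f_n:=\E F^n_s$ does not depend on $s$. Therefore
\[
0\le\E T_n-f_n\le\sum_s\E|F^n_s-f_n|\le K\sqrt{n\,\E\beta_1^2},
\]
and $f_n/n\to\gamma$. By \eqref{eq:var}, Chebyshev's inequality and the Borel--Cantelli lemma, $F^n_s/n\to\gamma$ almost surely along the squares $n=k^2$. As $F^n_s$ is non-decreasing in $n$ and $(k+1)^2/k^2\to1$, the whole sequence converges. \qed

\subsubsection*{Proof of Lemma~\ref{lem:throughput}}

Fix $\eta\in(0,1)$ and put $n_\pm:=\lfloor(1\pm\eta)t/\gamma\rfloor$. By Lemma~\ref{lem:lln}, almost surely $\max_sF^{n_-}_s\le t<\min_sF^{n_+}_s$ for all large $t$. At time $t$, the first $n_-$ jobs have then left, and no job beyond the first $n_+$ has started. Hence $n_-\le D(t)\le n_+$, and letting $\eta\downarrow0$ gives $D(t)/t\to1/\gamma$.

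With identical copies, job $j$ is in service for exactly $b_j$ time units, counted from the start of its first copy. Thus
\[
\sum_{j\le n_-}b_j\le\int_0^t\ell(u)\,\mathrm du\le\sum_{j\le n_+}b_j ,
\]
and the law of large numbers gives $\bar\ell=1/(\gamma\mu)$.

With i.i.d.\ copies, the $K$ servers are at all times working on independent exponential copies. So $D$ is a Poisson process with rate $K\mu$, and $1/\gamma=K\mu$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:FCFSn}}

Build the saturated system from the jobs that arrive after time $0$. By \eqref{eq:sandwich}, monotonicity and induction on $j$, the vector $F$ found by job $j$ in the original system is at least $F^{j-1}$. By \eqref{eq:dep}, job $j$ departs no earlier than in the saturated system. If $A(t)$ is the number of arrivals in $(0,t]$, then $N(t)\ge A(t)-D(t)$. Lemma~\ref{lem:throughput} gives $\liminf_tN(t)/t\ge\lambda-1/\gamma>0$. \qed

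\subsubsection*{Proof of Proposition~\ref{prop:FCFSs}}

Let $U(t)$ be the time that the system would need to empty if no job arrived after time $t$. Then $\E U(0)<\infty$, since $U(0)$ is at most the total remaining size of the initial copies. Let $\tilde F^i$, $i=0,\ldots,n$, be the vectors of the saturated system built from the $n$ jobs that arrive in $(t,t+h]$, and put $Z:=\max_s\tilde F^n_s$.

Put $x:=t+(U(t)\vee h)$. The arrival times of these $n$ jobs are at most $x$, and so are the coordinates of the vector $F$ found by the first of them. By \eqref{eq:sandwich}, \eqref{eq:props} and induction on $i$, the vector after the $i$-th of them is at most $x\vec 1+\tilde F^i$. All jobs that arrived up to time $t+h$ have thus left by time $x+Z$, which is \eqref{eq:block}.

Choose $\gamma'\in(\gamma,1/\lambda)$. By Lemma~\ref{lem:lln}, there is a constant $C$ such that $\E T_n\le C+\gamma'n$ for all $n$. Conditioning on the number of arrivals gives $\E Z\le C+\gamma'\lambda h$. This is less than $h$ for large $h$, and Lemma~\ref{lem:block} applies. \qed

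\subsection*{D: Proofs of Section~\ref{sec:PS}}

\subsubsection*{Proof of Proposition~\ref{prop:PSn}}

Fix $\varepsilon\in(0,a-\mu)$ and put $v_j:=u_je^{\varepsilon b_j}$. The arrival times $u_j$ of the jobs sent to server $s$ form a Poisson process with rate $a$. By the mapping theorem \cite[Section~2.3]{Kingman}, the points $v_j$ of these jobs form a Poisson process too, and their mean number in $(0,t]$ is $at\,\E e^{-\varepsilon b_1}$. Let
\[
X_s(t):=\#\{j:\ s\in c_j,\ 1<u_j\le t<v_j\}.
\]
Up to the finitely many jobs with $u_j\le1$, this is the difference of the two counting processes. Hence, almost surely,
\begin{equation}
\label{eq:X}
\frac{X_s(t)}t\to a\big(1-\E e^{-\varepsilon b_1}\big)=\frac{a\varepsilon}{\mu+\varepsilon}>\varepsilon .
\end{equation}
We can therefore choose $T>1$ such that the event
\[
G_1:=\{X_s(t)>\varepsilon t\text{ for all }s\text{ and all }t\ge T\}
\]
has positive probability. Let $G_0$ be the event that, during $(0,1]$, each server receives more than $\varepsilon T$ copies of size larger than $T$. It has positive probability and is independent of $G_1$. We claim that on $G:=G_0\cap G_1$, whatever the initial state,
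\begin{equation}
\label{eq:linear}
M_s(t)\ge\varepsilon t\qquad\text{for all }s\text{ and all }t\ge1 .
\end{equation}

The large jobs of $G_0$ are still present at time $T$, so \eqref{eq:linear} holds on $[1,T]$. Suppose that it fails later, and let $t^*\ge T$ be the infimum of the times at which it fails. By right-continuity, $M_s(t^*)\le\varepsilon t^*$ for some $s$. Take a job $j$ counted in $X_s(t^*)$. Since \eqref{eq:linear} holds on $[1,t^*)$ for all servers, each copy of this job has attained by time $t^*$ at most
\[
\int_{u_j}^{t^*}\frac{\mathrm dt}{\varepsilon t}=\frac1\varepsilon\log\frac{t^*}{u_j}<b_j .
\]
The job is thus still present. Hence $M_s(t^*)\ge X_s(t^*)>\varepsilon t^*$, a contradiction, and the claim is proved.

Finally, $G$ depends only on the input, and the inputs in successive unit intervals are i.i.d. By the ergodic theorem, there is almost surely an integer $n$ such that the input after time $n$, shifted back by $n$, belongs to $G$. The claim, applied to the state at time $n$, gives $M_s(n+t)\ge\varepsilon t$ for all $s$ and $t\ge1$. Thus $\liminf_tM_s(t)/t\ge\varepsilon$, and we let $\varepsilon\uparrow a-\mu$. \qed

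\subsubsection*{Changes needed for Remark~\ref{rem:general}}

Let $b_j$ be the smallest size among the copies of job $j$. As $\varepsilon\downarrow0$, we have $(1-\E e^{-\varepsilon b_1})/\varepsilon\uparrow\E b_1$. If $a\,\E b_1>1$, the limit $a(1-\E e^{-\varepsilon b_1})$ in \eqref{eq:X} therefore exceeds $\varepsilon$ for small $\varepsilon$.

Since the sizes may be bounded, we also change $G_0$. Choose $x\in(0,1)$ with $\Prob(b_1>2x)>0$, and put $k:=\varepsilon T\vee(T/x)$. Let $G_0$ be the event that, during $(1-x,1]$, each server receives copies of more than $k$ jobs with $b_j>2x$. At time $1$, all these copies have remaining size larger than $x$. Until one of them leaves, they are served at speed at most $1/k$, so none leaves before time $1+kx>T$. Hence \eqref{eq:linear} again holds on $[1,T]$, and the rest of the argument gives $\liminf_tM_s(t)/t\ge\varepsilon$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:PSs}}

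Let $W_s(t)$ be the total remaining size of the copies in server $s$, and let $Z_s$ be the total size of the copies sent to it during $(t,t+h]$. If the server is busy throughout this interval, then $W_s(t+h)\le W_s(t)-h+Z_s$. Otherwise it is empty at some moment of the interval, and $W_s(t+h)\le Z_s$. So \eqref{eq:block} holds with $U:=\max_sW_s$ and $Z:=\max_sZ_s$, and $\E U(0)<\infty$.

Each $Z_s$ is compound Poisson, with mean $ah/\mu=d\rho h$ and variance $2ah/\mu^2$. Therefore
\[
\E Z\le d\rho h+\sum_s\E|Z_s-d\rho h|\le d\rho h+\frac K\mu\sqrt{2ah}.
\]
If $\rho<1/d$, this is less than $h$ for large $h$, and Lemma~\ref{lem:block} applies. \qed

\end{document}
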